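\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\mc}[1]{\mathcal{#1}}

\title[Stability of shrinkers via the maximum principle]{Stability of shrinkers for the harmonic map heat flow via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 4$, Glogi\'c, Kistner and Sch\"orkhuber found a family of compact, rotationally symmetric targets for which the harmonic map heat flow from $\R^d$ has an explicit shrinker. They proved its stability under corotational perturbations for $4\leq d\leq 7$ and one value of the parameter. We give a short proof of their stability theorem, based on the maximum principle. It covers every $d\geq4$ and the whole family, and only the gradient of the perturbation has to be small.
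\end{abstract}

\maketitle

\section{Introduction}

Let $(N,h)$ be a compact Riemannian manifold. The harmonic map heat flow from $\R^d$ into $N$ is the gradient flow of the Dirichlet energy $\frac12\int|dU|^2$. In local coordinates on $N$, with summation over repeated indices, it reads
\begin{equation}\label{Eq:HMHF}
\partial_tU^i=\Delta U^i+\Gamma^i_{jk}(U)\,\nabla U^j\cdot\nabla U^k .
\end{equation}
Eells and Sampson \cite{EelSam64} introduced the flow in order to deform a given map into a harmonic one. This can fail because of singularities, and for $d\geq3$ self-similar solutions are among the basic models of a singularity \cite{Str88}. It is therefore of interest to know which of them survive a perturbation of the initial datum.

We consider $d$-dimensional targets with metric $h=du^2+g(u)^2d\Omega^2$, where $(u,\Omega)\in(0,a^*)\times\mathbb S^{d-1}$. We call the warping function $g\in C^\infty(\R)$ \emph{admissible} if it is odd, $2a^*$-periodic, positive on $(0,a^*)$, and satisfies $g'(0)=1$ and $g'(a^*)=-1$. Adding the two poles then produces a compact manifold $N$, and the pole $p$ at $u=0$ is called its vertex. As in \cite{GKS24}, we use normal coordinates at $p$. Thus a map $U$ with values in $\R^d\simeq T_pN$ stands for $\exp_p\circ\,U$, which wraps around $N$ if $|U|$ exceeds $a^*$.

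A map of the form $U(t,x)=x\,v(t,|x|)$ is called \emph{corotational}. For such maps \eqref{Eq:HMHF} reduces to a scalar equation\footnote{The function $F$ is odd and $2a^*$-periodic, so the reduced equation is the same on every sheet $ja^*<u<(j+1)a^*$. By continuity, its smooth solutions yield solutions of the flow across the poles as well.} for $u=\rho v$, where $\rho=|x|$:
\[
\partial_tu=\partial_\rho^2u+\frac{d-1}{\rho}\,\partial_\rho u-\frac{d-1}{\rho^2}F(u),\qquad F:=gg'.
\]
Equivalently, with $n:=d+2$, the radial function $w(t,x):=v(t,|x|)$ of $x\in\R^n$ solves
\begin{equation}\label{Eq:w}
\partial_tw=\Delta w+f(x,w),\qquad f(x,w):=\frac{d-1}{|x|^3}\Big(|x|w-F(|x|w)\Big).
\end{equation}

\subsection{Main results}

\subsubsection{Existence of shrinkers}
A \emph{shrinker} is a solution of the form $\Phi(x/\sqrt{T-t})$. For $d\geq4$ and $0<\gamma<\sqrt2-1$ we set
\[
a:=1+\gamma,\qquad \beta:=\frac1{(d-1)a^4},\qquad \alpha:=\frac{1+3\beta}{2},\qquad b:=\frac{2(a^2-1)\big((d-1)a^2-3\big)}{a^2}>0 .
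\]
The following construction is due to Glogi\'c, Kistner and Sch\"orkhuber \cite[Theorem 1.2]{GKS24}. We verify it in Section \ref{Sec:Existence}.

\begin{theorem}\label{Thm:Existence}
Let $d\geq4$ and $0<\gamma<\sqrt2-1$. There is an admissible function $g$ with
\begin{equation}\label{Eq:g}
g(u)=u\sqrt{1-\alpha u^2+\beta u^4}\qquad\text{for } |u|\leq a .
\end{equation}
For every such $g$, the first positive critical point of $g$ is $r_g=1$, and
\[
U_T(t,x):=\Phi\Big(\frac{x}{\sqrt{T-t}}\Big),\qquad \Phi(y):=\frac{a\,y}{\sqrt{|y|^2+b}},
\]
solves \eqref{Eq:HMHF} for $t<T$. In particular, the image of this shrinker lies within distance $r_g+\gamma$ of the vertex.
\end{theorem}

\subsubsection{Stability of shrinkers}
Our aim is a short proof of the following result.

\begin{theorem}\label{Thm:Main}
Let $d\geq4$ and $0<\gamma<\sqrt2-1$, and let $g$ be any admissible function satisfying \eqref{Eq:g}. There is $\varepsilon_0>0$ with the following property. If $\eta_0:\R^d\to\R^d$ is a corotational Schwartz function and
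\begin{equation}\label{Eq:Small}
\|\nabla\eta_0\|_{L^\infty(\R^d)}\leq\varepsilon_0,
\end{equation}
then for some $T>0$ equation \eqref{Eq:HMHF} has a solution $U\in C^\infty([0,T)\times\R^d)$ with $U(0,\cdot)=\Phi+\eta_0$ and $|\nabla U(t,0)|\to\infty$ as $t\to T^-$. If $\eta$ is defined by
\[
U(t,x)=\Phi\Big(\frac{x}{\sqrt{T-t}}\Big)+\eta\Big(t,\frac{x}{\sqrt{T-t}}\Big),
\]
then for every $r>\frac d2$ there are $\mu=\mu(r)>0$ and $C=C(r,\eta_0)$ such that
\begin{equation}\label{Eq:Decay}
\|\eta(t,\cdot)\|_{\dot H^r(\R^d)}\leq C(T-t)^\mu\qquad\text{for all } t\in[0,T).
\end{equation}
Moreover, for $0<s<\frac d2+1<k$ there is $\varepsilon>0$ such that $\|\eta_0\|_{\dot H^s\cap\dot H^k(\R^d)}\leq\varepsilon$ implies \eqref{Eq:Small}.
\end{theorem}

\begin{remark}
The stability theorem of \cite[Theorem 1.4]{GKS24} assumes
\[
\gamma=\tfrac14,\qquad d\in\{4,5,6,7\},\qquad \tfrac d2<s\leq\tfrac d2+\tfrac1{2d},\qquad d+2<k\in\N,
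\]
together with smallness in $\dot H^s\cap\dot H^k$, and concludes that $\|\eta(t,\cdot)\|_{\dot H^r}\to0$ for $r\in[s,k]$. It is therefore contained in Theorem \ref{Thm:Main}. A remark in \cite{GKS24} indicates that each further dimension could be treated for $\gamma$ below a dimension-dependent threshold, and that an argument uniform in $d$ seems hard to find.
\end{remark}

\begin{remark}
The constant in \eqref{Eq:Decay} depends on Schwartz seminorms of $\eta_0$. The proof in \cite{GKS24} gives a uniform constant in $\dot H^s\cap\dot H^k$, although this is not part of the theorem stated there. Our uniform estimate is in the supremum norm; see Theorem \ref{Thm:Sup}.
\end{remark}

\subsection{Related results}

For the target $\mathbb S^d$, corotational shrinkers exist when $3\leq d\leq6$, by Fan \cite{Fan99}, and do not exist when $d\geq7$, by Bizo\'n and Wasserman \cite{BizWas15}. A stable one was obtained for $d=3$ by Biernat, Donninger and Sch\"orkhuber \cite{BieDon18,BieDonSch17}, and recently for $d\in\{4,5,6\}$ by Angerer, Kistner and Sch\"orkhuber \cite{AKS26}. Both results use computer assistance. For perturbed spheres see Wittenstein \cite{Wit26}.

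The work closest to ours is \cite{GKS24}, which builds on the analysis of the Yang--Mills heat flow in \cite{GloSch20}. There, the eigenvalue caused by time translation is removed by a supersymmetric factorization, and other unstable eigenvalues are excluded by an integral criterion that is checked separately in each dimension. The resulting decay in a Gaussian $L^2$-space is transferred to $\dot H^s\cap\dot H^k$. The nonlinear problem is then solved by a Lyapunov--Perron argument, using a Schauder-type estimate from \cite{Glo22}. The transfer step has since been shortened by a compactness argument \cite{GKS26,AKS26}, which still takes the spectral analysis as input and leaves the nonlinear problem in intersection Sobolev spaces.

Several of our ingredients have earlier sources. From \cite{GKS24} we take the formulation \eqref{Eq:w} and the removal of the symmetry mode: the operator $\mc M$ in Section \ref{Sec:Linear} is their supersymmetric partner, written in other variables. Estimating a spectral gap by a positive test function for the differentiated equation is the idea behind the formula of Chen and Wang \cite{CheWan97}; see also \cite{BonJou14}. The iteration in Section \ref{Sec:Nonlinear} is a renormalization argument in the style of Bricmont, Kupiainen and Lin \cite{BKL94}. Supremum norms have been used in the stability theory of blowup in, for instance, \cite{BriKup94,ColZha24}. What we add is the barrier of Lemma \ref{Lem:Barrier}, and the observation that with it the whole stability problem closes in the unweighted supremum norm.

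\subsection{Proof of Theorem \ref{Thm:Existence}}\label{Sec:Existence}

Since $0<3\beta<1$, we have for $u^2<2$
\[
1-\alpha u^2+\beta u^4=(1-3\beta)\big(1-\tfrac12u^2\big)+3\beta\big(1-u^2+\tfrac13u^4\big)>0 .
\]
As $a<\sqrt2$, we can continue \eqref{Eq:g} to a smooth positive function on $(0,2)$ that equals $2-u$ near $u=2$. Its odd $4$-periodic extension is admissible.

For any admissible $g$ with \eqref{Eq:g} and $|u|\leq a$ we have $F(u)=u(1-u^2)(1-3\beta u^2)$. Hence $r_g=1$, and
\begin{equation}\label{Eq:Poly}
f(x,w)=(d-1)\big(2\alpha w^3-3\beta|x|^2w^5\big)\qquad\text{if } |x||w|\leq a .
\end{equation}
The map $U_T$ corresponds to
\begin{equation}\label{Eq:WT}
W_T(t,x):=aP^{-\frac12},\qquad P=|x|^2+b(T-t),\qquad x\in\R^n.
\end{equation}
Since $|x|W_T<a$, formula \eqref{Eq:Poly} applies, and we find
\begin{align*}
\partial_tW_T-\Delta W_T&=a\big(\tfrac b2+n\big)P^{-\frac32}-3a|x|^2P^{-\frac52},\\
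f(x,W_T)&=a\big((d-1)a^2+3a^{-2}\big)P^{-\frac32}-3a|x|^2P^{-\frac52}.
\end{align*}
The two expressions agree by the definition of $b$. Finally, $|\Phi|<a=r_g+\gamma$. \qed

\subsection{Outline of the proof of Theorem \ref{Thm:Main}}

We stay in the variables $(t,x)$ and proceed in three steps.

First, we linearize \eqref{Eq:w} around $W_1$. We divide a solution by the symmetry mode $G=\partial_TW_T|_{T=1}$ and differentiate the quotient with respect to $|x|^2$. This gives a heat equation whose zeroth-order term has a favorable sign and which has a supersolution that is affine in $|x|^2$. By the maximum principle, every bounded radial solution of the linearized equation is a multiple of $G$ plus a term that is small compared with $W_1$ as $t\to1^-$.

Second, we follow the nonlinear flow over a fixed time interval and absorb the multiple of $G$ into a shift of the blowup time. This halves the rescaled distance to the family $(W_T)_T$. Repeating the step gives stability in the supremum norm.

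Third, interior parabolic estimates bound all derivatives of the solution in a scale-invariant way, and \eqref{Eq:Decay} follows by interpolation.

In particular, the proof uses no spectral theory, and the nonlinearity is never estimated in a Sobolev space.

\subsection{Notation and conventions}
The symbol $\|\cdot\|$ without a subscript is the supremum norm in the space variable. We write $\nabla^m$ for the collection of spatial derivatives of order $m$, and $\langle x\rangle:=\sqrt{1+|x|^2}$. The norm $\|\eta\|_{\dot H^r}$ is the $L^2$-norm of $|\xi|^r\hat\eta(\xi)$ over $\xi\neq0$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $d$, on $g$ and on the order of differentiation; other dependencies are pointed out. We identify a radial function with its even profile in $\rho=|x|$. A smooth even function of $\rho$ is a smooth function of $\rho^2$ \cite{Whi43}, so it defines a smooth radial function in every dimension.

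\section{Formulation of the problem}

From now on $d$, $\gamma$ and $g$ are as in Theorem \ref{Thm:Main}. The nonlinearity $f$ is odd in $w$. It is smooth on $\R^n\times\R$, because it is given by \eqref{Eq:Poly} near $\{x=0\}$. Since $F'(0)=1$, $F''(0)=0$ and $F'''$ is bounded, we have, uniformly in $x$,
\begin{equation}\label{Eq:fbounds}
|\partial_wf|=(d-1)\frac{|1-F'(|x|w)|}{|x|^2}\lesssim w^2,\qquad
|\partial_w^2f|=(d-1)\frac{|F''(|x|w)|}{|x|}\lesssim|w| .
\end{equation}
Equation \eqref{Eq:w} is invariant under time translation and under $w\mapsto \ell w(\ell^2t,\ell x)$ for $\ell>0$.

\subsection{Functional setup}
Let $X$ be the space of continuous radial functions $\R^n\to\R$ that vanish at infinity, with the norm $\|\cdot\|$. The heat semigroup is a strongly continuous contraction semigroup on $X$. By \eqref{Eq:fbounds}, the map $w\mapsto f(\cdot,w)$ is Lipschitz on bounded subsets of $X$. The standard local theory \cite[Chapter 4]{CazHar98} therefore provides, for every datum in $X$, a unique maximal solution of the Duhamel formulation of \eqref{Eq:w}. It is continuous with values in $X$ and exists as long as its norm stays bounded. By local parabolic regularity \cite[Chapters III and IV]{LSU68}, it is smooth for $t>0$, and up to $t=0$ if the datum is smooth. The same statements hold for the linear heat equation with a smooth bounded radial potential.

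\subsection{Two parabolic lemmas}
We use the following forms of the maximum principle and of the interior derivative estimates. Both are classical, and their short proofs are recalled in the appendix.

\begin{lemma}\label{Lem:MP}
Let $v\geq0$ be a continuous function of at most polynomial growth on $[t_0,t_1]\times\R^m$, with $v(t_0,\cdot)=0$. Suppose that on the set $\{v>0\}$ it is smooth and satisfies $\partial_tv\leq\Delta v+C|\nabla v|+Cv$ for some constant $C$. Then $v=0$.
\end{lemma}

\begin{lemma}\label{Lem:Interior}
Let $B\subset\R^n$ be the ball of radius $\frac12$ around $x_1$, and let $0<t_1-t_0\leq\frac14$. Let $v$ be a smooth solution of $\partial_tv=\Delta v+E(t,x,v)$ on $[t_0,t_1]\times B$ with $|v|\leq M$. Suppose that $E$ and each of its derivatives in $(x,v)$ are bounded on $[t_0,t_1]\times B\times[-M,M]$. Suppose also that either $t_1-t_0=\frac14$, or each derivative of $v(t_0,\cdot)$ is bounded on $B$. Then $|\nabla^mv(t_1,x_1)|\leq C_m$ for all $m$, where $C_m$ depends only on $n$, $m$, $M$ and the assumed bounds.
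\end{lemma}

\section{The linear evolution}\label{Sec:Linear}

In this section $\theta:=1-t$ and $P:=|x|^2+b\theta$. The linearization of \eqref{Eq:w} around $W_1$ is
\begin{equation}\label{Eq:Lin}
\partial_t\zeta=\Delta\zeta+V\zeta,\qquad V:=\partial_wf(x,W_1)=(d-1)\big(6\alpha W_1^2-15\beta|x|^2W_1^4\big).
\end{equation}
We have $|V|\lesssim P^{-1}$, and each derivative of $V$ is bounded on $[0,t_1]\times\R^n$ for $t_1<1$. Differentiating \eqref{Eq:WT} with respect to $T$ gives the solution
\[
G:=\partial_TW_T\big|_{T=1}=-\tfrac{ab}{2}P^{-\frac32}
\]
of \eqref{Eq:Lin}. Removing this mode will lead us to the operator
\[
\mc M:=\partial_t-\Delta+\frac6P\,x\cdot\nabla+\frac{12b\theta}{P^2}\qquad\text{on } [0,1)\times\R^{n+2},
\]
so we begin with a barrier for $\mc M$.

\begin{lemma}\label{Lem:Barrier}
Let $K>2$ be sufficiently large and $\omega:=1/K$. Then $\bar q:=\theta^{\omega-1}\big(|x|^2+K\theta\big)$ satisfies $\mc M\bar q\geq0$.
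\end{lemma}

\begin{proof}
With $z:=|x|^2/\theta$ and $A:=2n+5$ we compute
\begin{align*}
\theta^{1-\omega}\mc M\bar q&=(1-\omega)z-\omega K-2(n+2)+\frac{12z}{z+b}+\frac{12b(z+K)}{(z+b)^2}\\
&\geq\frac z2+\frac{12bK}{(z+b)^2}-A .
\end{align*}
This is nonnegative for $z\geq2A$. It is also nonnegative for $z\leq2A$ once $12bK\geq A(2A+b)^2$.
\end{proof}

We fix such a $K$, so that $0<\omega<\frac12$. The next estimate should be compared with $\|W_1(t)\|\simeq\theta^{-1/2}$.

\begin{proposition}\label{Prop:Linear}
There is $C_0>0$ such that for every solution $\zeta\in C([0,1),X)$ of \eqref{Eq:Lin} there is $c\in\R$ with $|c|\leq C_0\|\zeta(0)\|$ and
\[
\|\zeta(t)-cG(t)\|\leq C_0(1-t)^{\omega-\frac12}\|\zeta(0)\|\qquad\text{for } \tfrac12\leq t<1 .
\]
\end{proposition}

\begin{proof}
We may assume $\|\zeta(0)\|=1$. By Gronwall's inequality and Lemma \ref{Lem:Interior}, for every $t_1\in[\frac12,1)$ the functions $\zeta$, $\nabla\zeta$ and $\nabla^2\zeta$ are bounded on $[\frac12,t_1]\times\R^n$ by a constant depending only on $t_1$.

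Set $H:=\zeta/G$ and $q:=\rho^{-1}\partial_\rho H$. Both are smooth and even in $\rho$ for $t>0$. Since $\zeta$ and $G$ solve \eqref{Eq:Lin} and $\nabla G/G=-3x/P$, we have
\begin{equation}\label{Eq:H}
\partial_tH=\Delta H-\frac6P\,x\cdot\nabla H=\rho\,\partial_\rho q+nq-\frac{6\rho^2}{P}\,q .
\end{equation}
We apply $\rho^{-1}\partial_\rho$ and use $\rho^{-1}\partial_\rho(\rho^2/P)=2b\theta/P^2$ to get
\[
\partial_tq=\partial_\rho^2q+\frac{n+1}{\rho}\,\partial_\rho q-\frac{6\rho}{P}\,\partial_\rho q-\frac{12b\theta}{P^2}\,q .
\]
In other words, $\mc Mq=0$ when $q$ is viewed as a radial function on $\R^{n+2}$. Furthermore,
\[
q=-\tfrac{2}{ab}\big(P^{\frac32}\rho^{-1}\partial_\rho\zeta+3P^{\frac12}\zeta\big),\qquad
|\rho^{-1}\partial_\rho\zeta|\lesssim\langle\rho\rangle^{-1}\big(\|\nabla\zeta\|+\|\nabla^2\zeta\|\big),
\]
where we used $\partial_\rho\zeta(t,0)=0$. Hence $|q|\leq C(t_1)\langle\rho\rangle^2$ for $\frac12\leq t\leq t_1$. In particular, $|q|\leq C\bar q$ at $t=\frac12$, with $C$ independent of $\zeta$. On $[\frac12,t_1]\times\R^{n+2}$ the coefficients of $\mc M$ are bounded, so by Lemma \ref{Lem:Barrier} we can apply Lemma \ref{Lem:MP} to $(\pm q-C\bar q)_+$. As $t_1$ is arbitrary, we obtain
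\begin{equation}\label{Eq:q}
|q|\leq C\bar q\lesssim\theta^{\omega-1}P\qquad\text{for } \tfrac12\leq t<1 .
\end{equation}

At the origin, \eqref{Eq:H} and \eqref{Eq:q} give $|\partial_tH(t,0)|=n|q(t,0)|\lesssim\theta^\omega$. Thus $H(t,0)$ has a limit $c$ as $t\to1^-$, with $|c|\lesssim1$ and $|H(t,0)-c|\lesssim\theta^{1+\omega}$. Integrating $\partial_\rho H=\rho q$ from the origin yields
\[
|H-c|\lesssim\theta^{1+\omega}+\theta^{\omega-1}P^2\lesssim\theta^{\omega-1}P^2 .
\]
Since $|VG|\lesssim P^{-5/2}$ and $P\geq b\theta$, it follows that
\[
|V(\zeta-cG)|=|VG|\,|H-c|\lesssim\theta^{\omega-1}P^{-\frac12}\lesssim\theta^{\omega-\frac32}.
\]
Finally, $\zeta-cG$ solves \eqref{Eq:Lin}. Duhamel's formula for the heat equation, started at $t=\frac12$, gives
\[
\|\zeta(t)-cG(t)\|\lesssim1+\int_{1/2}^t(1-t')^{\omega-\frac32}\,dt'\lesssim(1-t)^{\omega-\frac12}. \qedhere
\]
\end{proof}

\section{The nonlinear time evolution}\label{Sec:Nonlinear}

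\subsection{One renormalization step}
We fix $\la\in(0,\frac14]$ such that $C_0\la^\omega\leq\frac18$. From here on, constants may depend on $\la$.

\begin{lemma}\label{Lem:Step}
There are $C_1,\delta_*>0$ such that the following holds whenever $w(0)\in X$ and $\delta:=\|w(0)-W_1(0)\|\leq\delta_*$. The solution $w$ of \eqref{Eq:w} exists on $[0,1-\la]$ and satisfies $\|w(t)-W_1(t)\|\leq C_1\delta$ there. Moreover, there is $c\in\R$ with $|c|\leq C_1\delta\leq\frac\la4$ and
\begin{equation}\label{Eq:Half}
\sqrt{\la+c}\;\|w(1-\la)-W_{1+c}(1-\la)\|\leq\frac\delta2 .
\end{equation}
\end{lemma}

\begin{proof}
On $[0,1-\la]\times\R^n$ the functions $W_1$ and $V$ are bounded. As long as $D:=w-W_1$ satisfies $\|D\|\leq1$, Taylor's theorem and \eqref{Eq:fbounds} give
\[
\partial_tD=\Delta D+VD+O(D^2),
\]
and so $\|D\|\lesssim\delta$ by Gronwall's inequality. For small $\delta_*$, the solution therefore exists on $[0,1-\la]$ and obeys this bound. Let $\zeta$ solve \eqref{Eq:Lin} with $\zeta(0)=D(0)$. Then $D-\zeta$ vanishes initially and solves \eqref{Eq:Lin} up to a source term of size $O(\delta^2)$. Hence $\|D-\zeta\|\lesssim\delta^2$.

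Let $c$ be given by Proposition \ref{Prop:Linear}. We choose $C_1\geq C_0$ so that $\|D\|\leq C_1\delta$, and we require $C_1\delta_*\leq\la/4$. At time $1-\la$, Taylor expansion of \eqref{Eq:WT} in $T$ gives $\|W_{1+c}-W_1-cG\|\lesssim c^2\lesssim\delta^2$. At this time, therefore,
\[
\|w-W_{1+c}\|\leq\|\zeta-cG\|+O(\delta^2)\leq C_0\la^{\omega-\frac12}\delta+O(\delta^2).
\]
Since $\sqrt{\la+c}\leq2\sqrt\la$, the left side of \eqref{Eq:Half} is at most $\frac\delta4+O(\delta^2)$. It remains to decrease $\delta_*$.
\end{proof}

\subsection{Stability in the supremum norm}
Define $\nu>0$ by $(\la/2)^\nu=\frac12$.

\begin{theorem}\label{Thm:Sup}
Let $w(0)\in X$ and $\delta:=\|w(0)-W_1(0)\|\leq\delta_*$. Then there is $T>0$ with $|T-1|\lesssim\delta$ such that the solution $w$ of \eqref{Eq:w} exists on $[0,T)$ and
\begin{equation}\label{Eq:Sup}
\sqrt{T-t}\;\|w(t)-W_T(t)\|\lesssim\delta\,(T-t)^\nu\qquad\text{for } 0\leq t<T .
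\end{equation}
\end{theorem}

\begin{proof}
We construct times $t_j<T_j$, starting with $t_0=0$ and $T_0=1$, and write
\[
\theta_j:=T_j-t_j,\qquad \delta_j:=\sqrt{\theta_j}\,\|w(t_j)-W_{T_j}(t_j)\| .
\]
Suppose that $w$ exists on $[0,t_j]$ and that $\delta_j\leq\delta_*$. The symmetry
\[
w\mapsto\sqrt{\theta_j}\,w\big(t_j+\theta_jt,\sqrt{\theta_j}\,x\big)
\]
sends $W_{T_j+c\theta_j}$ to $W_{1+c}$ for every $c$. We may thus apply Lemma \ref{Lem:Step} to the rescaled solution, with $\delta_j$ in place of $\delta$. It provides a number $c_j$ with $|c_j|\leq C_1\delta_j\leq\la/4$, and we put
\[
t_{j+1}:=t_j+(1-\la)\theta_j,\qquad T_{j+1}:=T_j+c_j\theta_j .
\]
Then $w$ exists on $[0,t_{j+1}]$, we have $\theta_{j+1}=(\la+c_j)\theta_j$, and
\begin{equation}\label{Eq:Iteration}
\delta_{j+1}\leq\tfrac12\delta_j,\qquad \tfrac\la2\theta_j\leq\theta_{j+1}\leq\tfrac12\theta_j,\qquad
\sup_{t_j\leq t\leq t_{j+1}}\|w(t)-W_{T_j}(t)\|\leq C_1\delta_j\theta_j^{-\frac12}.
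\end{equation}
In particular, the construction continues indefinitely. The sequences $(t_j)$ and $(T_j)$ have a common limit $T$, and
\[
|T-T_j|\leq\sum_{i\geq j}C_1\delta_i\theta_i\leq2C_1\delta_j\theta_j\leq\tfrac\la2\theta_j .
\]
For $j=0$ this gives $|T-1|\lesssim\delta$.

Now let $t\in[t_j,t_{j+1}]$, so that $\la\theta_j\leq T_j-t\leq\theta_j$. For every $T'$ between $T_j$ and $T$ we then have $\frac\la2\theta_j\leq T'-t\leq2\theta_j$, and hence $\|\partial_{T'}W_{T'}(t)\|\lesssim\theta_j^{-3/2}$. It follows that $\|W_T(t)-W_{T_j}(t)\|\lesssim\delta_j\theta_j^{-1/2}$. Together with \eqref{Eq:Iteration}, this gives
\[
\sqrt{T-t}\;\|w(t)-W_T(t)\|\lesssim\delta_j\leq2^{-j}\delta .
\]
Finally, $T-t\geq\frac\la2\theta_j\geq(\la/2)^{j+1}$, and so $2^{-j}\leq2(T-t)^\nu$.
\end{proof}

\subsection{Derivative bounds and Sobolev norms}
The remaining estimates need no further smallness, and their constants may depend on the initial datum.

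\begin{lemma}\label{Lem:Symbol}
Let $w$ and $T$ be as in Theorem \ref{Thm:Sup}. Suppose that $w(0)$ is smooth and that $|\nabla^mw(0,x)|\lesssim\langle x\rangle^{-1-m}$ for all $m\geq0$. Then, on $[0,T)\times\R^n$ and for all $m\geq0$,
\[
|\nabla^mw(t,x)|\lesssim\ell(t,x)^{-1-m},\qquad\text{where } \ell(t,x):=|x|+\sqrt{T-t}.
\]
\end{lemma}

\begin{proof}
Choose $M\in a^*\N$ with $|x||w(0,x)|\leq M$ for all $x$. Since $g(M)=0$, we have $F(M)=0$, and so $M/|x|$ is a static solution of \eqref{Eq:w} away from the origin. Let $t_1<T$. On $[0,t_1]\times\R^n$ the function $v:=(\pm w-M/|x|)_+$ is bounded and continuous, and it vanishes near $x=0$ and at $t=0$. Where $v>0$ we have $0<M/|x|<\pm w$, so \eqref{Eq:fbounds} gives
\[
\partial_tv-\Delta v=f(x,\pm w)-f(x,M/|x|)\leq C(t_1)\,v .
\]
Lemma \ref{Lem:MP} yields $|w|\leq M/|x|$. By \eqref{Eq:Sup} we also have $|w|\lesssim(T-t)^{-1/2}$. This proves the claim for $m=0$.

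Now fix $(t_1,x_1)$ with $0<t_1<T$, put $\ell_1:=\ell(t_1,x_1)$, and consider the cylinder
\[
\max\{0,t_1-\tfrac14\ell_1^2\}\leq t\leq t_1,\qquad |x-x_1|\leq\tfrac12\ell_1 .
\]
On it we have $\ell\geq\ell_1/2$ and $|x|\leq\frac32\ell_1$. Hence, on the rescaled cylinder, the solution $\ell_1w(\ell_1^2t,\ell_1x)$ of \eqref{Eq:w} is bounded independently of $(t_1,x_1)$, and $x$ stays in the ball of radius $\frac32$. The smooth function $f$ is thus evaluated only on a fixed compact set. If the cylinder reaches $t=0$, then each derivative of the rescaled datum is uniformly bounded on its base, because $\langle x\rangle\simeq\ell(0,x)\geq\ell_1/2$ there before rescaling. Lemma \ref{Lem:Interior} now gives $\ell_1^{1+m}|\nabla^mw(t_1,x_1)|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The last assertion of the theorem follows from the Cauchy--Schwarz inequality:
\[
\|\nabla\eta_0\|\lesssim\int_{\R^d}|\xi||\hat\eta_0(\xi)|\,d\xi\leq\big\||\xi|^{1-s}\big\|_{L^2(|\xi|\leq1)}\|\eta_0\|_{\dot H^s}+\big\||\xi|^{1-k}\big\|_{L^2(|\xi|\geq1)}\|\eta_0\|_{\dot H^k},
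\]
where both weights have finite norm since $s<\frac d2+1<k$.

Set $\varepsilon_0:=\delta_*$, assume \eqref{Eq:Small}, and write $\eta_0(x)=x\varphi_0(|x|)$. The first component of $\eta_0(\rho e_1)$ is the odd Schwartz function $\rho\varphi_0(\rho)$. So $\varphi_0$ is an even Schwartz function, and $\|\varphi_0\|\leq\|\nabla\eta_0\|\leq\delta_*$. Theorem \ref{Thm:Sup} and Lemma \ref{Lem:Symbol} therefore apply to the datum $w(0)=W_1(0)+\varphi_0(|\cdot|)$ on $\R^n$, and $w\in C^\infty([0,T)\times\R^n)$. We regard $\R^d$ as a coordinate subspace of $\R^n$. Then
\[
U(t,x):=x\,w(t,x),\qquad x\in\R^d,
\]
is a smooth solution of \eqref{Eq:HMHF} with $U(0,\cdot)=\Phi+\eta_0$. Its gradient at the origin is $w(t,0)$ times the identity. This blows up as $t\to T^-$, because $\sqrt{T-t}\,w(t,0)\to a/\sqrt b$ by \eqref{Eq:Sup}.

It remains to prove \eqref{Eq:Decay}. We have $\eta(t,y)=y\,\varphi(t,y)$ for $y\in\R^d$, where
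\[
\varphi(t,y):=\sqrt{T-t}\,(w-W_T)\big(t,\sqrt{T-t}\,y\big),\qquad y\in\R^n .
\]
By \eqref{Eq:Sup}, Lemma \ref{Lem:Symbol} and the explicit form of $W_T$,
\begin{equation}\label{Eq:phi}
\|\varphi(t)\|\lesssim(T-t)^\nu,\qquad |\nabla^m\varphi(t,y)|\lesssim\langle y\rangle^{-1-m}\quad\text{for all } m\geq0 .
\end{equation}
The Landau--Kolmogorov inequality $\|\nabla^m\varphi\|^2\lesssim\|\varphi\|\,\|\nabla^{2m}\varphi\|$ gives $\|\nabla^m\varphi(t)\|\lesssim(T-t)^{\nu/2}$. We take a weighted geometric mean of this and the second bound in \eqref{Eq:phi}. For $0<\kappa<1$ and $m\geq1$, the product rule then yields
\begin{equation}\label{Eq:eta}
|\nabla^m\eta(t,y)|\lesssim\langle y\rangle|\nabla^m\varphi|+|\nabla^{m-1}\varphi|\lesssim(T-t)^{\frac{\kappa\nu}{2}}\langle y\rangle^{\kappa(m+1)-m}.
\end{equation}

Given $r>\frac d2$, let $m:=\lceil r\rceil$ and define $\sigma\in(1,2]$ by $\frac d\sigma=\frac d2+m-r$. We use the Sobolev inequality
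\[
\|\eta\|_{\dot H^r(\R^d)}\lesssim\|\nabla^m\eta\|_{L^\sigma(\R^d)};
\]
see \cite[Chapter V]{Ste70}. It extends from test functions to $\eta(t,\cdot)$. Indeed, \eqref{Eq:phi} gives $|\nabla^j\eta|\lesssim\langle y\rangle^{-j}$ for all $j\geq0$, and $m\sigma>d$, so the usual smooth truncations of $\eta(t,\cdot)$ converge to it in the seminorm on the right. Choose $\kappa>0$ with $\kappa(m+1)<r-\frac d2$. Then $m-\kappa(m+1)>d/\sigma$, so the weight in \eqref{Eq:eta} belongs to $L^\sigma(\R^d)$. This proves \eqref{Eq:Decay} with $\mu=\kappa\nu/2$.
\end{proof}

\appendix
\section{}

\subsection{Proof of Lemma \ref{Lem:MP}}
Let $Z:=e^{Lt}\langle x\rangle^j$. We take $j$ so large that $v/Z\to0$ as $|x|\to\infty$, uniformly in $t$, and then $L$ so large that $\partial_tZ>\Delta Z+C|\nabla Z|+CZ$. If $v\neq0$, then $v/Z$ attains a maximum $\epsilon>0$ at a point with $t>t_0$. At that point
\[
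v=\epsilon Z,\qquad\nabla v=\epsilon\nabla Z,\qquad\Delta v\leq\epsilon\Delta Z,\qquad\partial_tv\geq\epsilon\,\partial_tZ,
\]
which contradicts the differential inequality for $v$. \qed

\subsection{Proof of Lemma \ref{Lem:Interior}}
Suppose first that $\partial_tv-\Delta v=e$ on $[t_0,t_1]\times B$. Let $B'$ be a smaller concentric ball, and let $\chi\in C_c^\infty(B)$ equal $1$ near $\overline{B'}$. Then
\[
(\partial_t-\Delta)(\chi v)=\chi e+v\Delta\chi-2\operatorname{div}(v\nabla\chi).
\]
We differentiate Duhamel's formula at a point of $B'$. The operator $\nabla e^{t\Delta}$ has norm $O(t^{-1/2})$ on $L^\infty$. For the divergence term we use instead that $B'$ has positive distance from the support of $\nabla\chi$, and that the derivatives of the heat kernel are bounded away from the spatial origin. This gives
\[
\sup_{B'}|\nabla v(t)|\lesssim\sup|v|+\sup|e|+\min\Big\{(t-t_0)^{-\frac12}\sup|v|,\ \sup_B|\nabla v(t_0)|\Big\},
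\]
with a constant depending only on $n$ and the two radii.

A spatial derivative of $v$ of order $m$ solves the heat equation with the corresponding derivative of $E(t,x,v(t,x))$ as its source. This source is controlled by the spatial derivatives of $v$ of order at most $m$. The lemma follows by induction on $m$. At each step we shrink the ball and, in the case $t_1-t_0=\frac14$, also move the initial time halfway towards $t_1$. \qed

\begin{thebibliography}{99}

\bibitem{AKS26}
J.~Angerer, S.~Kistner, and B.~Sch\"orkhuber.
Existence of a stable shrinker for the corotational harmonic map heat flow in higher space dimensions.
arXiv:2607.27072, 2026.

\bibitem{BieDon18}
P.~Biernat and R.~Donninger.
Construction of a spectrally stable self-similar blowup solution to the supercritical corotational harmonic map heat flow.
\emph{Nonlinearity}, 31(8):3543--3566, 2018.

\bibitem{BieDonSch17}
P.~Biernat, R.~Donninger, and B.~Sch\"orkhuber.
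Stable self-similar blowup in the supercritical heat flow of harmonic maps.
\emph{Calc. Var. Partial Differential Equations}, 56(6):Art.~171, 2017.

\bibitem{BizWas15}
P.~Bizo\'n and A.~Wasserman.
Nonexistence of shrinkers for the harmonic map flow in higher dimensions.
\emph{Int. Math. Res. Not. IMRN}, (17):7757--7762, 2015.

\bibitem{BonJou14}
M.~Bonnefont and A.~Joulin.
Intertwining relations for one-dimensional diffusions and application to functional inequalities.
\emph{Potential Anal.}, 41:1005--1031, 2014.

\bibitem{BriKup94}
J.~Bricmont and A.~Kupiainen.
Universality in blow-up for nonlinear heat equations.
\emph{Nonlinearity}, 7:539--575, 1994.

\bibitem{BKL94}
J.~Bricmont, A.~Kupiainen, and G.~Lin.
Renormalization group and asymptotics of solutions of nonlinear parabolic equations.
\emph{Comm. Pure Appl. Math.}, 47:893--922, 1994.

\bibitem{CazHar98}
T.~Cazenave and A.~Haraux.
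\emph{An introduction to semilinear evolution equations}.
Oxford University Press, 1998.

\bibitem{CheWan97}
M.-F.~Chen and F.-Y.~Wang.
Estimation of spectral gap for elliptic operators.
\emph{Trans. Amer. Math. Soc.}, 349:1239--1267, 1997.

\bibitem{ColZha24}
C.~Collot and K.~Zhang.
On the stability of Type I self-similar blowups for the Keller--Segel system in three dimensions and higher.
arXiv:2406.11358, 2024.

\bibitem{EelSam64}
J.~Eells and J.~H.~Sampson.
Harmonic mappings of Riemannian manifolds.
\emph{Amer. J. Math.}, 86:109--160, 1964.

\bibitem{Fan99}
H.~Fan.
Existence of the self-similar solutions in the heat flow of harmonic maps.
\emph{Sci. China Ser. A}, 42(2):113--132, 1999.

\bibitem{Glo22}
I.~Glogi\'c.
Globally stable blowup profile for supercritical wave maps in all dimensions.
arXiv:2207.06952, 2022.

\bibitem{GKS24}
I.~Glogi\'c, S.~Kistner, and B.~Sch\"orkhuber.
Existence and stability of shrinkers for the harmonic map heat flow in higher dimensions.
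\emph{Calc. Var. Partial Differential Equations}, 63(4):Paper No.~96, 2024. Theorem numbers refer to arXiv:2304.04104.

\bibitem{GKS26}
I.~Glogi\'c, S.~Kistner, and B.~Sch\"orkhuber.
Stable blowup profile for a semilinear heat equation with spatially inhomogeneous nonlinearity.
arXiv:2604.19389, 2026.

\bibitem{GloSch20}
I.~Glogi\'c and B.~Sch\"orkhuber.
Nonlinear stability of homothetically shrinking Yang--Mills solitons in the equivariant case.
\emph{Comm. Partial Differential Equations}, 45(8):887--912, 2020.

\bibitem{LSU68}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'ceva.
\emph{Linear and quasilinear equations of parabolic type}.
American Mathematical Society, 1968.

\bibitem{Ste70}
E.~M.~Stein.
\emph{Singular integrals and differentiability properties of functions}.
Princeton University Press, 1970.

\bibitem{Str88}
M.~Struwe.
On the evolution of harmonic maps in higher dimensions.
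\emph{J. Differential Geom.}, 28(3):485--502, 1988.

\bibitem{Whi43}
H.~Whitney.
Differentiable even functions.
\emph{Duke Math. J.}, 10:159--160, 1943.

\bibitem{Wit26}
A.~Wittenstein.
Stable blowup for the harmonic map heat flow into perturbed spheres.
arXiv:2608.03332, 2026.

\end{thebibliography}

\end{document}
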